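\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Mc}{\mathrm{Mc}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Fin}{\mathcal{P}_{<\infty}}
\newcommand{\PO}{\mathbb{P}\overline{\mathcal{O}}}
\newcommand{\PAT}{\mathbb{P}\mathcal{AT}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\grp}[1]{\langle #1\rangle}
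\renewcommand{\phi}{\varphi}

\title{A short proof of the measure equivalence rigidity of $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guirardel and Horbez proved that for $N\ge 3$, a countable group that is measure equivalent to $\Out(F_N)$ is virtually isomorphic to it. We give a shorter proof. It rests on two features of the stabilizer of a non-separating free splitting: this group has two infinite normal subgroups with trivial intersection, and it has $\ell^2$-homology in degree $2N-3$. The first is exploited by a Poisson boundary argument, the second by counting dimensions. The three constructions of canonical splittings in the original proof, its strengthened amenability theorem, and its groupoid characterizations of stabilizers are not needed.
\end{abstract}

\section{Introduction}

Gromov introduced the following measurable counterpart of quasi-isometry.

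\begin{de}[Gromov \cite{Gro}]
A \emph{coupling} of two countable groups $\Lambda$ and $\Gamma$ is a nonzero standard $\sigma$-finite measure space $\Omega$ with a measure-preserving action of $\Lambda\times\Gamma$, in which each factor acts freely with a fundamental domain of finite measure. Two groups are \emph{measure equivalent} if they have a coupling.
\end{de}

Two groups are \emph{virtually isomorphic} if they become isomorphic after passing to finite-index subgroups and then to quotients by finite normal subgroups. Such groups are always measure equivalent. The purpose of this paper is to give a new proof of the following converse.

\begin{theo}[Guirardel--Horbez \cite{GH}]\label{theo:main}
Let $N\ge 3$. If a countable group is measure equivalent to $\Out(F_N)$, then it is virtually isomorphic to $\Out(F_N)$.
\end{theo}

By an argument of Furman, this is a consequence of a statement about self couplings.

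\begin{theo}\label{theo:coupling}
Let $N\ge 3$, and let $\Omega$ be a coupling of $\Out(F_N)$ with itself. There is a measurable map $\Phi:\Omega\to\Out(F_N)$ such that $\Phi((\lambda,\gamma)\omega)=\gamma\Phi(\omega)\lambda^{-1}$ for all $\lambda,\gamma$ and almost every $\omega$.
\end{theo}

\subsection{Some history}

Furman \cite{Fur} determined the groups that are measure equivalent to a higher-rank lattice, and introduced the reduction to self couplings. Monod and Shalom \cite{MS} extended the method to products of negatively curved groups. Kida \cite{Kid} proved the analogue of Theorem~\ref{theo:main} for mapping class groups, by showing that almost every point of a self coupling defines an automorphism of the curve complex.

For $\Out(F_N)$, combinatorial rigidity begins with Bridson and Vogtmann \cite{BV}; we use Pandit's version \cite{Pan} for the graph of non-separating free splittings. The abstract commensurator was computed by Farb and Handel \cite{FH} for $N\ge4$. Horbez and Wade \cite{HW} gave another proof, valid for $N\ge 3$, which recognizes the stabilizer of a non-separating free splitting from its group of twists. Guirardel and Horbez carried this strategy over to measured groupoids. To our knowledge, theirs is the only previous proof of Theorem~\ref{theo:main}.

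\subsection{On the proof}

\paragraph{The overall strategy.}
We keep the outline of \cite{Kid,HW,GH}. We show that a self coupling matches the stabilizers of non-separating free splittings on its two sides, check that the matching respects compatibility, and apply Pandit's theorem. Almost all the difficulty is in the first step, and this is where the proofs differ.

Let $H$ be, up to index two, the stabilizer of a non-separating free splitting. The twists on the two sides of the edge form normal subgroups $L$ and $R$ of $H$, with $L\cap R=\{1\}$. Choose a maximal free factor system $\calf$ preserved by $H$ on the other side of the coupling. The problem is to show that $\calf$ is sporadic. If it is not, comparing the Poisson boundaries of $H$, $H/L$ and $H/R$ leaves two possibilities (Proposition~\ref{prop:dichotomy}).

In the first, $H$ preserves a finite subset of the boundary of the relative free factor graph. Then a product of $2N-4$ free groups embeds measurably in a group of dimension at most $2N-6$, which is impossible.

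In the second, one of $L$ and $R$ preserves an unbounded set of free splittings. It then preserves many conjugacy classes, and their support is a second $H$-invariant free factor system $\calf'$. Up to finite index, the common stabilizer $G$ of $\calf$ and $\calf'$ again has two normal subgroups with trivial intersection. So we can apply the same proposition to $G$, reading the coupling backwards. This shows that $G$ has no $\ell^2$-homology in degree $2N-3$, so that it cannot contain a measurable copy of $H$.

\paragraph{Comparison with the original proof.}
The argument in \cite{GH} starts from an amenable subgroupoid and passes invariant objects to successive normalizers. These objects must be canonical, which is the reason for the three constructions of splittings in Part~II of that paper. Here $\calf$ is chosen for the whole of $H$ from the start, and these constructions are not needed. Neither are the amenability theorem for arational trees with amenable stabilizer, the splittings attached to the other arational trees, or the groupoid properties used to tell the different kinds of splittings apart.

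We quote no result of \cite{GH}. The facts on arational trees that we use, collected in Theorem~\ref{theo:arational}, are earlier results that \cite{GH} also takes as input. Our other tools are Poisson boundaries, $\ell^2$-Betti numbers, and two theorems of Guirardel and Levitt on McCool groups. We do not recover the canonical splittings of \cite{GH}, nor its cocycle rigidity statement for groupoids with no invariant measure.

\paragraph{Sources of the ideas.}
The boundary argument follows a pattern due to Adams \cite{Ada}, Monod--Shalom \cite{MS} and Bader--Furman \cite{BaF}, which was applied to arational trees in \cite{GHL}. The use of top-degree $\ell^2$-homology comes from Gaboriau and No\^us \cite{GN}; it plays the role that the rank of direct products of free groups plays in \cite{HW}. Our pieces of couplings are essentially Sako's partial embeddings \cite{Sak}. Section~\ref{sec:surgery} is an algebraic form of Hatcher's sphere surgery \cite{Hat}, using corners as in \cite{DD,Kro}. Detecting compatibility by the absence of a third invariant splitting is an idea from \cite{HW}; see also \cite{HHW,GH}.

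\subsection{Structure of the paper}

Part~I gives the background on $\Out(F_N)$ and on couplings. Part~II proves some elementary facts about pairs of free splittings, and involves no measure theory. In Part~III, Section~\ref{sec:boundary} contains the boundary argument, Section~\ref{sec:stabilizers} applies it to stabilizers of splittings, and Section~\ref{sec:conclusion} proves the two theorems above.

\part{Preliminaries}

\section{Preliminaries on $\Out(F_N)$}

Throughout the paper $N\ge3$, and $F$ is a free group of finite rank at least $3$. We write $\Fin(Z)$ for the set of nonempty finite subsets of $Z$, and $K_z$ for the stabilizer of a point $z$ in a group $K$.

\subsection{Free splittings and free factor systems}

A \emph{free splitting} of $F$ is a minimal action without inversions on a simplicial tree which is not a point, with trivial edge stabilizers. It is considered up to equivariant homeomorphism. If a subgroup of $\Out(F)$ preserves a free splitting, its preimage in $\Aut(F)$ acts on the tree, with $\alpha(gx)=\alpha(g)\alpha(x)$. Two splittings are \emph{compatible} if they have a common refinement.

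A \emph{one-edge} free splitting is the tree of a free product $F=A*B$ or of an HNN extension $F=A*$. In the second case we call it a \emph{non-separating splitting}. Taking vertex groups gives a bijection between non-separating splittings and conjugacy classes of free factors of corank one. Let $\NS$ be the graph whose vertices are the non-separating splittings of $F_N$, with edges given by compatibility.

\begin{theo}[Pandit \cite{Pan}]\label{theo:pandit}
The natural map $\Out(F_N)\to\Aut(\NS)$ is an isomorphism.
\end{theo}

A \emph{free factor system} $\calf$ is the set of conjugacy classes of nontrivial vertex stabilizers of a free splitting. Thus $\emptyset$ is allowed and $\{[F]\}$ is not. It is \emph{sporadic} if it comes from a one-edge splitting. An element or subgroup is \emph{$\calf$-peripheral} if it is trivial or conjugate into a group of $\calf$. A finitely generated subgroup is peripheral as soon as all its elements are. Free factor systems are ordered by inclusion of their sets of peripheral elements, and chains have bounded length. A splitting is \emph{relative to $\calf$} if peripheral subgroups are elliptic in it. A \emph{proper free factor relative to $\calf$} is a nonperipheral vertex stabilizer of such a free splitting; we consider these up to conjugacy. When no system is mentioned, $\calf=\emptyset$.

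Let $\calc$ be a set of nontrivial conjugacy classes of elements of $F$. It is \emph{filling} if there is no free factor system for which all its elements are peripheral. Otherwise there is a smallest such system, the \emph{support} of $\calc$. We agree that a filling set has support $\{[F]\}$. In either case $\calc$ has a finite subset with the same support. We say that $\calc$ is \emph{large} if it is not covered by the conjugates of finitely many cyclic subgroups. For example, the nontrivial classes meeting a given nonabelian subgroup form a large set.

Let $\Out(F,\calf)$ be the group of outer automorphisms preserving each class in $\calf$. Restriction to the factors gives an exact sequence
\[
1\to J_\calf\to\Out(F,\calf)\to Q_\calf\to 1,\qquad Q_\calf=\prod_{[A]\in\calf}\Out(A).
\]

\subsection{Arational trees and the free factor graph}

Let $\calf$ be non-sporadic. The \emph{free factor graph} $\FF=\FF(F,\calf)$ has the free splittings relative to $\calf$ as vertices. Two of them are adjacent if they are compatible or have a common nonperipheral elliptic element \cite{GH22}. Let $\PO$ be the closure of the projectivized relative Outer space. It is a compact metrizable $\Out(F,\calf)$-space \cite{Hor17}, and contains the invariant Borel subset $\PAT$ of arational trees. We only use these spaces through the following statement, in which equivariance refers to $\Out(F,\calf)$.

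\begin{theo}\label{theo:arational}
Let $\calf$ be a non-sporadic free factor system of $F$.
\begin{enumerate}
\item \textup{(\cite{BeF,HM}; \cite{BR,Ham}, \cite[Theorem~3]{GH22}.)} The graph $\FF$ is hyperbolic, and there is a continuous equivariant map $\PAT\to\partial\FF$.
\item \textup{(\cite{Rey}, \cite[Lemma~5.5]{Hor14}.)} There is an equivariant Borel map assigning to each point of $\PO\setminus\PAT$ a nonempty finite set of proper free factors relative to $\calf$.
\item \textup{(\cite[Theorem~8.1]{GHL}.)} There is an equivariant Borel map assigning to each triple of distinct points of $\partial\FF$ a nonempty finite set of free splittings relative to $\calf$.
\item \textup{(\cite[Theorem~6.4]{BGH}.)} A nonsingular action of a subgroup of $J_\calf$ is amenable in Zimmer's sense as soon as it has an equivariant measurable map to $\Fin(\partial\FF)$.
\end{enumerate}
\end{theo}

Assertion~4 is stated in \cite{BGH} as the existence of asymptotically $J_\calf$-equivariant Borel maps from arational trees to $\Prob(J_\calf)$. The form above follows by averaging, as in \cite{GH}. Indeed, each fiber of $\PAT\to\partial\FF$ is a finite-dimensional simplex \cite[Proposition~13.5]{GH19}, whose vertex set is a Borel function of the point \cite[Lemmas~7.4 and~7.5]{GHL}. One averages over these vertices, and over long intervals of scaling factors.

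Since $\calf$ is non-sporadic, every one-edge splitting relative to $\calf$ has a nonperipheral vertex group. By taking one-edge collapses, Assertion~3 therefore also assigns to each triple a nonempty finite set of proper relative free factors.

\subsection{Dimension and $\ell^2$-Betti numbers}\label{sec:dimension}

Write $\dim K\le d$ if some finite-index subgroup of $K$ acts freely on a countable contractible simplicial complex of dimension at most $d$. This property passes to subgroups, and the bounds add under direct products. For $r\ge2$, the group $\Out(F_r)$ is virtually torsion-free, $\dim\Out(F_r)\le 2r-3$ and $\dim\Aut(F_r)\le 2r-2$ \cite{CV,Hat}.

\begin{lemma}\label{lemma:count}
Let $\calf$ be a free factor system of $F_N$.
\begin{enumerate}
\item If $\calf$ is non-sporadic, then $\dim Q_\calf\le 2N-6$.
\item If $\calf$ is sporadic, then either its stabilizer fixes a non-separating splitting, or its stabilizer has dimension at most $2N-4$.
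\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the factors have rank at most $N-2$, and their ranks add up to at most $N$. So $\dim Q_\calf$ is bounded by $0$, $2N-7$ or $2N-6$, according as there are zero, one or several nonabelian factors. In the second case, either $\calf$ has a unique factor of corank one, or its stabilizer is virtually $\Aut(F_a)\times\Aut(F_b)$ with $a,b\ge2$ and $a+b=N$.
\end{proof}

Let $\beta_j(K)$ denote the $j$-th $\ell^2$-Betti number of a countable group $K$. We use three standard facts.
\begin{itemize}
\item[(B1)] If $K$ has an infinite amenable normal subgroup, then $\beta_j(K)=0$ for all $j$ \cite{CG}.
\item[(B2)] One has $\beta_k(F_2^k)\ne0$, and $\beta_{k+1}(F_2^k\rtimes F_2)\neq0$ when $F_2$ preserves each direct factor \cite[Proposition~3.1]{GN}.
\item[(B3)] If $K_1\unlhd K$, if $\beta_j(K_1)=0$ for $j>m$, and if $\dim K/K_1\le d$, then $\beta_j(K)=0$ for $j>m+d$.
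\end{itemize}
For (B3), consider the Hochschild--Serre spectral sequence with coefficients in the group von Neumann algebra $\mathcal NK$. The term $H_p(K/K_1;H_q(K_1;\mathcal NK))$ vanishes for $p>d$ and has dimension zero for $q>m$; see \cite[Chapter~6]{Luc} for the dimension theory.

\subsection{McCool groups}

The \emph{McCool group} $\Mc(\calc)$ is the subgroup of $\Out(F_N)$ fixing every conjugacy class in $\calc$.

\begin{theo}[Guirardel--Levitt]\label{theo:mccool}
Let $\calc$ be a set of nontrivial conjugacy classes of $F_N$.
\begin{enumerate}
\item \textup{(\cite[Theorem~1.5]{GLa}.)} Chains of McCool groups have bounded length. In particular $\Mc(\calc)=\Mc(\calc_0)$ for some finite $\calc_0\subseteq\calc$.
\item \textup{(\cite[\S\S3--4]{GLb}.)} If $\calc$ is finite and filling, then $F_N$ has a $\Mc(\calc)$-invariant JSJ decomposition over infinite cyclic groups relative to $\calc$, possibly trivial. Each edge joins a vertex with maximal cyclic group to a vertex with nonabelian group, and the latter are either rigid or surface vertices. At a surface vertex, the incident edge groups and the elements of $\calc$ lying in the vertex group are contained in boundary subgroups. A finite-index subgroup of $\Mc(\calc)$ maps to the product of the mapping class groups of the surface vertices, with kernel the group of twists of the decomposition.
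\end{enumerate}
\end{theo}

\begin{lemma}\label{lemma:mccool}
If $\calc$ is filling and large, and $\Mc(\calc)$ is infinite, then all $\ell^2$-Betti numbers of the normalizer of $\Mc(\calc)$ in $\Out(F_N)$ vanish.
\end{lemma}

\begin{proof}
Choose a finite filling subset $\calc_0\subseteq\calc$ with the same McCool group, and not covered by the conjugates of $N+1$ cyclic subgroups. Consider the JSJ decomposition relative to $\calc_0$. By \cite[Proposition~3.1]{Lev}, its group of twists is free abelian of rank $\sum_u(d_u-1)$, where $u$ runs over the cyclic vertices of the graph of groups and $d_u$ is the valence.

Assume that this rank is zero. Then the graph of groups is a star with a single nonabelian vertex. As $\Mc(\calc_0)$ is infinite, this vertex carries a surface $\Sigma$. We have $\chi(\Sigma)=\chi(F_N)=1-N$, so $\Sigma$ has at most $N+1$ boundary components. Each element of $\calc_0$ is elliptic, hence conjugate into a maximal cyclic subgroup containing a boundary subgroup. This contradicts the choice of $\calc_0$.

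So the twists form an infinite abelian normal subgroup of $\Mc(\calc)$. The largest amenable normal subgroup of $\Mc(\calc)$ is therefore infinite. It is characteristic, and (B1) applies to the normalizer.
\end{proof}

\section{Preliminaries on couplings}

All groups are countable, and all measure spaces are standard and $\sigma$-finite. Subsets and maps are measurable and are considered modulo null sets. A fundamental domain always means one whose translates are pairwise disjoint.

\subsection{Pieces and periodic objects}

\begin{de}
An \emph{$(H,K)$-space} is a nonzero measure space $E$ with a measure-preserving action of $H\times K$, such that $K$ has a fundamental domain of finite measure. It is \emph{proper} if $H$ also has a fundamental domain, possibly of infinite measure.

For $H'\subseteq H$ and $K'\subseteq K$, an \emph{$(H',K')$-piece} of $E$ is a subset which is an $(H',K')$-space for the restricted action. An \emph{$H'$-field} is an $H'$-invariant and $K$-equivariant map from $E$ to a standard Borel $K$-space.
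\end{de}

Thus $H$ acts on the finite measure space $E/K$, preserving the measure. A coupling of $\Lambda$ and $\Gamma$ is both a $(\Lambda,\Gamma)$-space and a $(\Gamma,\Lambda)$-space, and all its pieces are proper.

The following remarks will be used without mention. An $(H',K')$-piece $E'$ remains a piece if $H'$ is replaced by any subgroup, or $K'$ by a finite-index subgroup. If $K'\subseteq K''$, then $K''E'$ is an $(H',K'')$-piece. If $H'$ has finite index in $H''$, then $H''E'$ is an $(H'',K')$-piece.

Let $Z$ be a countable $K$-set. We say that $z\in Z$ is \emph{$H'$-periodic at $\omega\in E$} if $\omega$ belongs to the essential union of the $(H',K_z)$-pieces of $E$. Recall that this is the union of countably many of them. Let $\Per_{H'}(\omega)\subseteq Z$ be the set of such $z$. Translating pieces gives
\begin{equation}\label{eq:equivariance}
\Per_{hH'h^{-1}}((h,k)\omega)=k\,\Per_{H'}(\omega).
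\end{equation}
In particular, if $H'$ is normal in $H$, then $\Per_{H'}$ is an $H$-field of subsets of $Z$.

\begin{lemma}\label{lemma:periodic}
The following hold for almost every $\omega\in E$.
\begin{enumerate}
\item Given an $H'$-field $f$ of finite, possibly empty, subsets of $Z$, one has $f(\omega)\subseteq\Per_{H'}(\omega)$. Conversely, $\Per_{H'}$ is the union of countably many such fields.
\item Let $z,z_1,\dots,z_r$ be points of countable $K$-sets. If $z_1,\dots,z_r$ are $H'$-periodic at $\omega$, and $z$ has a finite orbit under $K_{z_1}\cap\dots\cap K_{z_r}$, then $z$ is $H'$-periodic at $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $f(\omega)=\{kz\mid k^{-1}\omega\in E'\}$ gives a bijection between $(H'\times K_z)$-invariant sets $E'$ and $H'$-fields $f$ of subsets of $Kz$. The measure of $E'/K_z$ equals $\int_{E/K}|f|$. So a piece gives a field of finite sets. Conversely, for a field $f$ of finite sets, each set $\{\omega\mid z\in f(\omega),\ |f(\omega)|\le n\}$ is null or a piece. This proves the first assertion.

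For the second, let $f_1,\dots,f_r$ be $H'$-fields of finite sets. Then
\[
f(\omega)=\{kz\mid k\in K,\ kz_i\in f_i(\omega)\text{ for all }i\}
\]
is an $H'$-field of finite sets, and it contains $z$ wherever $z_i\in f_i(\omega)$ for all $i$.
\end{proof}

The next lemma lets us go back and forth in a coupling.

\begin{lemma}\label{lemma:return}
Let $\Omega$ be a coupling of $\Lambda$ and $\Gamma$, let $H,H'\subseteq\Lambda$ and $G\subseteq\Gamma$ be subgroups, and let $E$ be an $(H,G)$-piece. If $E$ meets a $(G,H')$-piece in a set of positive measure, then $H\cap H'$ has finite index in $H$.
\end{lemma}

\begin{proof}
The $(G,H')$-piece gives a $G$-invariant, $\Lambda$-equivariant map $f$ from $\Omega$ to the finite subsets of $\Lambda/H'$. Its value contains the coset $H'$ on a non-null part of $E$. Pushing forward the measure of $E/G$ by $f$ gives a finite $H$-invariant measure on a countable set. Each atom has a finite $H$-orbit, hence so does the coset $H'$.
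\end{proof}

\subsection{Comparing $\ell^2$-Betti numbers}

The following is a form of results of Gaboriau \cite{Gab} and Gaboriau--No\^us \cite{GN}.

\begin{lemma}\label{lemma:betti}
Assume that there is a proper $(H,K)$-space $E$, and that $\dim K\le d$. Then $\beta_j(H)=0$ for all $j>d$. If moreover $\beta_d(K)=0$, then $\beta_d(H)=0$.
\end{lemma}

\begin{proof}
Passing to a finite-index subgroup, we may assume that $K$ acts freely on a contractible complex $Y$ of dimension at most $d$. Multiplying $E$ by a free probability measure-preserving $H$-space, we may assume that $H$ acts freely on $E/K$. Then $\Sigma=(E\times Y)/K$ is a field of contractible complexes over $E/K$. The orbit relation of $H$ acts on it, with a fundamental domain because $E$ is proper. By \cite[Th\'eor\`eme~3.13 and Corollaire~3.16]{Gab}, the $\ell^2$-Betti numbers of $\Sigma$ are those of $H$. They vanish above degree $d$.

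As there are no $(d+1)$-simplices, $\beta_d(H)$ is the supremum of the von Neumann dimensions of the spaces of $\ell^2$ $d$-cycles, along any exhaustion of $\Sigma$ by uniformly locally bounded invariant subcomplexes. We can choose each of these inside $(E\times Y')/K$ for some $K$-cocompact subcomplex $Y'\subseteq Y$. If $\beta_d(K)=0$, no such $Y'$ carries a nonzero $\ell^2$ $d$-cycle, so $\beta_d(H)=0$.
\end{proof}

\subsection{Products of free groups}

We refer to \cite{Zim,ADR} for amenable actions. Amenability passes to subgroups, to products of actions, to extensions, and to equivalent groupoids. An amenable action has an equivariant map to $\Prob(C)$ for every compact metrizable space $C$ on which the group acts continuously, and the same holds for cocycles \cite[Proposition~4.3.9]{Zim}. A group with an amenable action preserving a finite measure is amenable. The next proof is Adams' argument \cite{Ada}.

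\begin{lemma}\label{lemma:adams}
Let $D=D_1\times\dots\times D_k$ be a product of finitely generated nonabelian free groups, and let $E$ be a $(D,Q)$-space. If the action of $D$ on $E$ is amenable, then $E$ is proper.
\end{lemma}

\begin{proof}
Let $D$ act on $D_j$ and $\partial D_j$ through its $j$-th projection. It suffices to find a $D$-equivariant map $E\to D_j$ for each $j$: the product of these maps is an equivariant map $E\to D$, whose fibers are fundamental domains.

There is a largest $D$-invariant subset of $E$ having an equivariant map to $D_j$. It is $Q$-invariant. Assume that its complement $E'$ is not null. By amenability, there is an equivariant map $E'\to\Prob(\partial D_j)$. Almost every value of any such map is supported on at most two points. Otherwise, taking centers of triples in the Cayley tree would give an equivariant map to $\Prob(D_j)$ on a non-null invariant part of $E'$. Taking atoms of maximal mass would give a map to the free $D_j$-set $\Fin(D_j)$, hence to $D_j$.

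By taking convex combinations, we see that any countable union of equivariant maps $E'\to\Fin(\partial D_j)$ has values of cardinality at most two. Hence there is a largest such map, obtained by maximizing the set on which it has two points. Being unique, it is $Q$-invariant and descends to $E'/Q$. This gives a finite $D_j$-invariant measure on $\partial D_j$, a contradiction.
\end{proof}

\part{Stabilizers of pairs of free splittings}

\section{Surgery}\label{sec:surgery}

The goal of this section is Lemma~\ref{lemma:far}, which describes the common stabilizer of two distant splittings.

Let $T$ be a one-edge free splitting of $F$. Each edge of $T$ partitions $\partial F$ into two nonempty clopen sets, its \emph{half-spaces}. Inclusion of half-spaces corresponds to inclusion of half-trees. We call $X$ and its complement $X^c$ the \emph{sides} of a clopen set $X$. Two clopen sets \emph{cross} if each side of one meets each side of the other. We use the following standard facts; see \cite[Chapter~II]{DD} and \cite{SS}.
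\begin{itemize}
\item A clopen set other than $\emptyset$ and $\partial F$ is a half-space of a one-edge free splitting if and only if it crosses none of its translates. The splitting is then unique.
\item Two one-edge free splittings are compatible if and only if no half-space of one crosses a half-space of the other.
\item A clopen set crosses only finitely many translates of another.
\item Let $X$ be a half-space of $T$, and let $g\ne1$ have fixed points $g^\pm\in\partial F$. The translation length $\|g\|_T$ is the number of cosets $\grp{g}h$ such that $hX$ contains exactly one of $g^\pm$.
\end{itemize}

\begin{lemma}\label{lemma:surgery}
Let $T,T'$ be one-edge free splittings and let $X'$ be a half-space of $T'$. Let $X$ be minimal among the half-spaces of $T$ that cross $X'$. Then $C=X\cap X'$ is a half-space of a one-edge free splitting $T_C$. This splitting is compatible with $T$ and different from $T$ and $T'$. Every element that is elliptic in both $T$ and $T'$ is elliptic in $T_C$.
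\end{lemma}

\begin{proof}
If $Y\subsetneq X$ is a half-space of $T$, then $Y$ does not cross $X'$, whereas $Y^c$ meets both sides of $X'$. Therefore
\begin{equation}\label{eq:inner}
\text{every half-space $Y\subsetneq X$ of $T$ lies in one side of $X'$.}
\end{equation}
Such a $Y$ lies in one side of $C$. Every edge of $T$ has a half-space that is strictly contained in $X$ or disjoint from $X$, so $C$ crosses no half-space of $T$.

We check that $C$ does not cross $gC$ for $g\neq1$. This is clear if $X\cap gX=\emptyset$, and it follows from \eqref{eq:inner} if $gX\subsetneq X$ or $g^{-1}X\subsetneq X$. The remaining case is $X^c\cap gX^c=\emptyset$. Apply \eqref{eq:inner} to $gX^c$ and to $g^{-1}X^c$. We get a side $U$ of $X'$ disjoint from $gX^c$, and a side $V$ of $gX'$ disjoint from $X^c$. The set $X^c\subseteq V^c$ meets both $U$ and $U^c$, and the set $gX^c\subseteq U^c$ meets $V$. As $U$ and $V$ do not cross, they are disjoint. Hence $X^c\cup U$ and $gX^c\cup V$ are disjoint. The first contains a side of $C$ and the second a side of $gC$, as required.

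So $T_C$ exists and is compatible with $T$, whence $T_C\neq T'$. Suppose that a clopen set $W$ crosses neither $X$ nor $X'$. Then some side of $W$ lies in a side of $X$, and some side of $W$ lies in a side of $X'$. These two sides of $W$ are equal because $X$ and $X'$ cross, so $W$ does not cross $C$. Thus every half-space of $T'$ that crosses $C$ also crosses $X$, while $X'$ crosses $X$ but not $C$. All half-spaces of $T$ cross the same finite number of half-spaces of $T'$, so $T_C\ne T$.

Finally, if no translate of $X$ or $X'$ separates $g^+$ from $g^-$, then no translate of $C$ does.
\end{proof}

\begin{lemma}\label{lemma:far}
Let $\calf$ be a non-sporadic free factor system of $F$. Let $T,T'$ be one-edge splittings at distance at least $3$ in $\FF(F,\calf)$, and let $K\subseteq\Out(F,\calf)$ be their common stabilizer.
\begin{enumerate}
\item There is a nonperipheral subgroup of $F$, which is either free of rank two or a cyclic proper free factor relative to $\calf$, in which the conjugacy class of every element has a finite $K$-orbit.
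\item If $\calf=\emptyset$, then $K$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose edges $e\subseteq T$ and $e'\subseteq T'$ with crossing half-spaces $X$ and $X'$. Suppose that some side of $X$ is minimal among the half-spaces of $T$ crossing $X'$, and that some side of $X'$ is minimal among those of $T'$ crossing $X$. By Lemma~\ref{lemma:surgery}, the intersection of these sides defines a splitting relative to $\calf$ which is compatible with both $T$ and $T'$. This is excluded. So, up to exchanging $T$ and $T'$, neither side of $X$ is minimal. A half-space lying between two half-spaces that cross $X'$ also crosses $X'$. Writing $e=[v,w]$, we deduce that there are edges $ge\ne e$ at $v$ and $he\neq e$ at $w$ whose half-spaces cross $X'$.

Consider the stabilizer of $X'$ in the preimage of $K$ in $\Aut(F)$. It maps onto a subgroup of index at most two of $K$, and permutes the finitely many half-spaces of $T$ that cross $X'$. Let $\tilde K$ be its finite-index subgroup fixing each of them. For $\alpha\in\tilde K$ we have $ge=\alpha(ge)=\alpha(g)e$, so $\alpha(g)=g$; likewise $\alpha(h)=h$. (Fixed elements are found in the same way in \cite{GH}.)

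If $g$ fixes $v$ and $h$ fixes $w$, then $\grp{g,h}$ is free of rank two and not elliptic in $T$. Otherwise one of them, say $g$, sends one endpoint of $e$ to the other. Then $T$ is non-separating and $F=F_v*\grp{g}$, so $\grp{g}$ is a proper free factor relative to $\calf$. This proves the first assertion.

Assume now that $\calf=\emptyset$. The vertex groups $F_v$ and $F_w$ are finitely generated, and they act freely on $T'$ because $T$ and $T'$ are not adjacent. So, for an endpoint $p$ of $e'$, the function $a\mapsto d(p,ap)$ is proper on each of them. It is $\tilde K$-invariant, so $\tilde K$ has finite image in $\Aut(F_v)\times\Aut(F_w)$. Let $\alpha$ be in the kernel. If $F=F_v*F_w$, then $\alpha$ is the identity. Otherwise $F=F_v*\grp{t}$ with $F_w=tF_vt^{-1}$. Then $t^{-1}\alpha(t)$ centralizes the nonabelian group $F_v$, and again $\alpha$ is the identity. So $\tilde K$ and $K$ are finite.
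\end{proof}

\section{Characterizing compatibility}\label{sec:compatibility}

This section shows that the edges of $\NS$ can be read from the vertex stabilizers.

\begin{prop}\label{prop:compatible}
Two distinct splittings $S_1,S_2\in\NS$ are compatible if and only if they are the only vertices of $\NS$ with a finite orbit under $\Stab(S_1)\cap\Stab(S_2)$.
\end{prop}

Let $S\in\NS$ have vertex group $A$ and stable letter $t$. For $a,b\in A$, the \emph{twist} $\tau_{a,b}$ is the automorphism which is the identity on $A$ and sends $t$ to $atb$. Its outer class preserves $S$. The following observation is a weak form of \cite[Lemma~2.7]{HW}.

\begin{lemma}\label{lemma:twist}
If a free splitting $T$ has a finite orbit under $\tau_{1,a}$ or $\tau_{a,1}$, then $a$ is elliptic in $T$.
\end{lemma}

\begin{proof}
Inverting $t$ and replacing $a$ by a power if needed, we may assume that $\tau=\tau_{1,a}$ preserves $T$. It fixes $A$ pointwise, and $\mathrm{ad}_a\circ\tau$ fixes $\grp{a,t^{-1}At}$ pointwise. Suppose that $a$ is hyperbolic. Both subgroups are nonabelian. So each of the two automorphisms acts by translations on the axis of $a$, and on the axis of a conjugate of $a$ not commuting with $a$. These axes have bounded intersection, so the translations are trivial. Thus $\tau$ and $\mathrm{ad}_a\circ\tau$ both fix the axis of $a$ pointwise, and so does $a$. This is absurd.
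\end{proof}

\begin{lemma}\label{lemma:unique}
The only proper free factor of $F_N$ with a finite $\Stab(S)$-orbit is $[A]$. In particular $S$ is the only vertex of $\NS$ with a finite $\Stab(S)$-orbit.
\end{lemma}

\begin{proof}
Let $B$ be such a factor. Choose a basis $x_1,\dots,x_{N-1}$ of $A$, and put $x_N=t$. The nonzero subspace $H_1(B;\mathbb Q)$ of $H_1(F_N;\mathbb Q)$ is invariant under a power of each transvection $x_j\mapsto x_j+x_i$ with $i\ne j$ and $i<N$. Hence it contains $H_1(A;\mathbb Q)$, and $B$ has corank one. By Lemma~\ref{lemma:twist}, every element of $A$ is elliptic in the non-separating splitting with vertex group $B$. So $A$ is conjugate into $B$, and $[A]=[B]$ because they are free factors of the same rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compatible}]
Put $K=\Stab(S_1)\cap\Stab(S_2)$. Suppose first that $S_1$ and $S_2$ are not compatible. Choose $X,X'$ as in Lemma~\ref{lemma:surgery}, with $T=S_1$ and $T'=S_2$. The sets $X\cap X'$ and $X\setminus X'$ define one-edge splittings $T_1$ and $T_2$, both different from $S_1$ and $S_2$. There are finitely many $F_N$-orbits of crossing pairs $(X,X')$, so $T_1$ and $T_2$ have finite $K$-orbits. As $X$ is the disjoint union of these two sets, the formula for translation lengths gives
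\[
\|g\|_{S_1}\equiv\|g\|_{T_1}+\|g\|_{T_2}\pmod 2 .
\]
A stable letter of $S_1$ therefore has odd translation length in $T_1$ or in $T_2$. That splitting is non-separating.

Suppose now that $S_1$ and $S_2$ have a common two-edge refinement $U$. Its quotient graph is a rose or a circle. Its vertex groups are nontrivial, because $N\geq3$ and $S_1\ne S_2$. Let $e'$ be an edge of $U$ with origin $v$, and let $a\neq1$ fix $v$. The twist by $a$ around $e'$ near $v$ is an automorphism which preserves $U$, is the identity on the stabilizer of $v$, sends $e'$ to $ae'$, and fixes the edges at $v$ that are not in the orbit of the oriented edge $e'$. It is a twist of $S_1$ or $S_2$ as in Lemma~\ref{lemma:twist}, and its outer class lies in $K$.

Let $S_3\in\NS$ have a finite $K$-orbit. By Lemma~\ref{lemma:twist}, each vertex group of $U$ fixes a point of $S_3$, necessarily unique. So there is a unique equivariant map $f:U\to S_3$ that is linear on edges. It commutes with every automorphism preserving both trees. If $f$ collapses an edge, then the vertex group of $S_1$ or of $S_2$ is elliptic in $S_3$, so $S_3\in\{S_1,S_2\}$.

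Otherwise $f$ folds initial segments of two distinct edges $e,e'$ with a common origin $v$, since $U$ and $S_3$ are not isomorphic. Edge stabilizers of $S_3$ are trivial, so these oriented edges lie in different orbits. Some power of the above twist preserves $S_3$, fixes $e$, and sends $e'$ to $a^ke'$ with $k\ge1$. So $f$ also folds $e$ with $a^ke'$. Then $a^k$ fixes an edge of $S_3$, a contradiction.
\end{proof}

\part{Measure equivalence rigidity}

\section{Two normal subgroups: a boundary argument}\label{sec:boundary}

The following dichotomy will be used once in each direction of the coupling.

\begin{prop}\label{prop:dichotomy}
Let $\calf$ be a non-sporadic free factor system of $F$, let $K\to\Out(F,\calf)$ be a homomorphism, and let $E$ be an $(H,K)$-space. Let $H_1,H_2$ be normal subgroups of $H$ with $H_1\cap H_2=\{1\}$. Assume that almost everywhere, no proper free factor relative to $\calf$ is $H$-periodic.

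Then there is an $(H,K)$-piece $E'\subseteq E$ on which one of the following holds.
\begin{enumerate}
\item[(a)] There is an $H$-field $E'\to\Fin(\partial\FF)$.
\item[(b)] For some $i\in\{1,2\}$, the set of $H_i$-periodic vertices of $\FF$ is almost everywhere unbounded.
\end{enumerate}
\end{prop}

Collapses of periodic splittings are periodic, by Lemma~\ref{lemma:periodic}. So in case (b) there are, almost everywhere, two $H_i$-periodic one-edge splittings at distance at least $3$.

\begin{proof}
\emph{Step 1: Boundaries.} Choose a symmetric probability measure of full support on $H$. Let $B$ be its Poisson boundary, and let $B_i$ be the Poisson boundary of its image on $H/H_i$. There is an $H$-equivariant map $\pi_i:B\to B_i$ sending harmonic measure to harmonic measure. A group acts amenably on its Poisson boundary \cite{Zim78}. So $H$ acts amenably on $B$. It also acts amenably on $B_1\times B_2$, because it embeds in $H/H_1\times H/H_2$.

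Call a map on $B\times B\times E$ \emph{admissible} if it is $K$-equivariant and invariant under the diagonal action of $H$. We claim that
\begin{equation}\label{eq:ergodic}
\text{an admissible map $u$ to a countable $K$-set $Z$ depends only on $\omega\in E$.}
\end{equation}
Indeed, $(b,b')\mapsto\delta_{u(b,b',\cdot)}$ is an $H$-equivariant map to the separable Hilbert space of $K$-equivariant functions $E\to\ell^2(Z)$ that are square-integrable over $E/K$. Kaimanovich's double ergodicity theorem \cite{Kai} says that every equivariant map from $B\times B$ to a separable unitary representation is constant. This proves \eqref{eq:ergodic}. In particular, $(H\times K)$-invariant subsets of $B\times B\times E$ have the form $B\times B\times E'$.

\smallskip
\emph{Step 2: At most two points at infinity.} Let $\mu:B\times B\times E\to\Prob(\PO)$ be admissible. We claim that almost every value of $\mu$ is carried by $\PAT$, and that its image in $\partial\FF$ is supported on at most two points.

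Otherwise, on a non-null invariant set, either $\mu$ charges the complement of $\PAT$, or the cube of its image charges the set of distinct triples in $\partial\FF$. Restrict, normalize, and push forward by Assertion~2 or~3 of Theorem~\ref{theo:arational}. We obtain probability measures on the countable set of nonempty finite sets of proper relative free factors. The union of the atoms of maximal mass is an admissible map to this countable set. By \eqref{eq:ergodic} it is an $H$-field on a piece of $E$. By Lemma~\ref{lemma:periodic}, this contradicts our assumption.

By amenability there are $H$-invariant, $K$-equivariant maps
\[
\mu_0:B\times E\to\Prob(\PO),\qquad \mu_1:B_1\times B_2\times E\to\Prob(\PO).
\]
Apply the claim to the average of $\mu_0(b,\omega)$, $\mu_0(b',\omega)$ and $\mu_1(\pi_1b,\pi_2b',\omega)$. Denoting by $\phi$ and $\psi$ the supports of the images of $\mu_0$ and $\mu_1$ in $\partial\FF$, we get
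\begin{equation}\label{eq:two}
\bigl|\phi(b,\omega)\cup\phi(b',\omega)\cup\psi(\pi_1b,\pi_2b',\omega)\bigr|\le 2\quad\text{almost everywhere.}
\end{equation}

\smallskip
\emph{Step 3: One normal subgroup fixes the boundary map.} By \eqref{eq:ergodic}, whether $\phi(b,\omega)=\phi(b',\omega)$ depends only on $\omega$. If equality holds on a non-null set, then $\phi$ does not depend on $b$ there, and (a) holds. So assume that $\phi(b,\omega)\ne\phi(b',\omega)$ almost everywhere. These two sets have the same cardinality by \eqref{eq:ergodic}, so by \eqref{eq:two} they are single points. Moreover
\[
\emptyset\neq\psi(\pi_1b,\pi_2b',\omega)\subseteq\{\phi(b,\omega),\phi(b',\omega)\}.
\]
Which of the two points belong to the left-hand set depends only on $\omega$. By symmetry, we may assume that $\phi(b,\omega)$ does when $\omega$ lies in some $(H,K)$-piece $E'$.

Let $h\in H_1$. Since $\pi_1(hb)=\pi_1(b)$, for almost every $(b,b',\omega)\in B\times B\times E'$ we have
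\[
\phi(hb,\omega)\in\psi(\pi_1b,\pi_2b',\omega)\subseteq\{\phi(b,\omega),\phi(b',\omega)\}.
\]
But $\phi(hb,\omega)\ne\phi(b',\omega)$ almost everywhere, so $\phi(hb,\omega)=\phi(b,\omega)$. By $H$-invariance, $\phi(b,h^{-1}\omega)=\phi(b,\omega)$. Thus $\phi(b,\cdot)$ is an $H_1$-field on $E'$ for almost every $b$.

Three generic values of $b$ give three $H_1$-fields that are almost everywhere distinct. By Theorem~\ref{theo:arational}(3) and Lemma~\ref{lemma:periodic}, the set $\cals(\omega)$ of $H_1$-periodic vertices of $\FF$ is nonempty for almost every $\omega\in E'$. As $H_1$ is normal, $\cals$ is an $H$-field.

\smallskip
\emph{Step 4: Unboundedness.} Suppose that $\cals(\omega)$ is bounded on a non-null subset of $E'$, which we may take to be invariant. There, the Gromov products define a finite admissible function
\[
u(b,b',\omega)=\Bigl\lceil\,\sup_{T\in\cals(\omega)}\bigl(\phi(b,\omega)\,\big|\,\phi(b',\omega)\bigr)_T\Bigr\rceil .
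\]
By \eqref{eq:ergodic} it depends only on $\omega$. Fix a generic $\omega$ and a vertex $T\in\cals(\omega)$. The space $\partial\FF$ is separable and metrizable, so it is covered by countably many open sets in each of which all Gromov products based at $T$ exceed $u(\omega)$. One of them contains $\phi(b,\omega)$ for a set of $b$ of positive measure. This contradicts the definition of $u$, so (b) holds.
\end{proof}

\section{Finding a periodic non-separating splitting}\label{sec:stabilizers}

From now on, $\Lambda$ and $\Gamma$ are two copies of $\Out(F_N)$, and $\Omega$ is a coupling of $\Lambda$ and $\Gamma$. The goal of this section is the following statement.

\begin{theo}\label{theo:periodic}
Let $S\in\NS$. At almost every point of the $(\Lambda,\Gamma)$-space $\Omega$, some vertex of $\NS$ is $\Lambda_S$-periodic.
\end{theo}

Let $A$ be the vertex group of $S$, and let $H$ be the subgroup of index two of $\Lambda_S$ preserving the orientation of the edge. Restriction to $A$ gives an exact sequence
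\[
1\to L\times R\to H\to\Out(A)\to 1,
\]
where $L=\{\tau_{a,1}\}$ and $R=\{\tau_{1,a}\}$ are normal in $H$ and isomorphic to $A$; see \cite{Lev}.

Choose a basis $x,y,t_1,\dots,t_{N-2}$ of $F_N$ in which $t_1$ is a stable letter of $S$ and the other elements generate $A$. The automorphisms fixing $x,y$ and sending each $t_i$ to $a_it_ib_i$, with $a_i,b_i\in\grp{x,y}$, form a subgroup $D\cong F_2^{2N-4}$ of $H$. Add a free group of rank two of automorphisms of $\grp{x,y}$ that injects in $\Out(\grp{x,y})$, extended by the identity on the $t_i$. This gives a subgroup $D\rtimes F_2$ of $H$, as in \cite{BKK,GN}. Since $\dim\Gamma\le 2N-3$, Lemma~\ref{lemma:betti} and (B2) show that for every subgroup $G\subseteq\Gamma$,
\begin{equation}\label{eq:top}
\text{if $\Omega$ contains an $(H,G)$-piece, then }\beta_{2N-3}(G)\ne0 .
\end{equation}

\subsection{Reading the coupling backwards}

\begin{lemma}\label{lemma:backwards}
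Assume that $N\ge4$. Let $G\subseteq\Gamma$ have two normal subgroups $G_1,G_2$ with $G_1\cap G_2=\{1\}$ and $\dim G/G_i\le 2N-6$ for $i=1,2$. Then $\Omega$ contains no $(H,G)$-piece.
\end{lemma}

\begin{proof}
Suppose that $E$ is such a piece, and view $\Omega$ as a $(\Gamma,\Lambda)$-space. By Lemmas~\ref{lemma:return} and~\ref{lemma:unique}, no proper free factor other than $[A]$ is $G$-periodic on a non-null part of $E$.

If $[A]$ is, then $E$ meets a $(G,\Lambda_S)$-piece in positive measure. The intersection is $(H\times G)$-invariant; we replace $E$ by it, and put $F=A$ and $\Lambda_0=\Lambda_S$. Otherwise we put $F=F_N$ and $\Lambda_0=\Lambda$. In both cases $F$ has rank at least $3$, and $E_0=\Lambda_0E$ is a $(G,\Lambda_0)$-space. The kernel of $\Lambda_0\to\Out(F)$ has dimension at most $2$, and the image of $H$ in $\Out(F)$ is not amenable. By construction, no proper free factor of $F$ is $G$-periodic on a non-null part of $E$. By \eqref{eq:equivariance}, the same holds on $E_0$. So Proposition~\ref{prop:dichotomy} applies to $E_0$, with the empty free factor system of $F$ and the normal subgroups $G_1,G_2$. It gives a $(G,\Lambda_0)$-piece $E'\subseteq E_0$.

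In case (a), we have a $G$-invariant, $\Lambda_0$-equivariant map $E'\to\Fin(\partial\FF)$. Since $E'$ is $\Lambda_0$-invariant, $E'\cap E$ is not null. Pushing forward the measure of $(E'\cap E)/G$ gives a finite $H$-invariant measure on $\Fin(\partial\FF)$. As $J_\emptyset=\Out(F)$, Theorem~\ref{theo:arational}(4) then implies that the image of $H$ in $\Out(F)$ is amenable, a contradiction.

In case (b), Lemmas~\ref{lemma:far}(2) and~\ref{lemma:periodic}(2) show that the points of the $\Lambda_0$-set $\Out(F)$ are $G_i$-periodic on $E'$. In other words there is a $(G_i,\ker(\Lambda_0\to\Out(F)))$-piece. By Lemma~\ref{lemma:betti}, $\beta_j(G_i)=0$ for $j>2$. By (B3), $\beta_j(G)=0$ for $j>2N-4$. This contradicts \eqref{eq:top}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:periodic}}

As $H$ has finite index in $\Lambda_S$, it is enough to find $H$-periodic vertices. Let $\Omega_0$ be the set of points at which no vertex of $\NS$ is $H$-periodic. It is $(H\times\Gamma)$-invariant, and we assume towards a contradiction that it is not null. By Lemma~\ref{lemma:count}(2) and \eqref{eq:top}, no sporadic free factor system is $H$-periodic on a non-null part of $\Omega_0$.

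\paragraph{Step 1: A maximal free factor system.}
Choose $\calf$ maximal among the free factor systems that are $H$-periodic on a non-null part of $\Omega_0$; the empty system is one of these. Then $\calf$ is non-sporadic. Put $K=\Out(F_N,\calf)\subseteq\Gamma$, and choose an $(H,K)$-piece $E\subseteq\Omega_0$. We now work in the $(H,K)$-space $E$.

If $P$ is a proper free factor relative to $\calf$, then $K_{[P]}$ preserves a free factor system strictly larger than $\calf$, namely the smallest one for which $P$ and $\calf$ are peripheral. So by maximality, almost everywhere in $E$, no such factor is $H$-periodic. Apply Proposition~\ref{prop:dichotomy} to the normal subgroups $L$ and $R$, and replace $E$ by the piece that it provides.

\paragraph{Step 2: Excluding case (a).}
Suppose that there is an $H$-field $E\to\Fin(\partial\FF)$. Both $D$ and $J_\calf$ have fundamental domains in $E$. The field descends to $E/D$, so $J_\calf$ acts amenably on $E/D$ by Theorem~\ref{theo:arational}(4). It follows that $D$ acts amenably on $E/J_\calf$, since the groupoids of these two actions are both equivalent to that of $D\times J_\calf$ acting on $E$.

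Now $E/J_\calf$ is a $(D,Q_\calf)$-space, and it is proper by Lemma~\ref{lemma:adams}. But $\beta_{2N-4}(D)\ne0$ and $\dim Q_\calf\le 2N-6$. This contradicts Lemma~\ref{lemma:betti}. So case (b) holds, say for $R$.

\paragraph{Step 3: Periodic conjugacy classes.}
Let $\calc(\omega)$ be the set of nontrivial conjugacy classes of $F_N$ that are $R$-periodic at $\omega\in E$. As $R$ is normal, $\calc$ is an $H$-field. By Lemmas~\ref{lemma:far}(1) and~\ref{lemma:periodic}(2), for almost every $\omega$ it contains all nontrivial classes of a nonperipheral subgroup, which is either free of rank two or a cyclic proper relative free factor. In particular $\calc(\omega)$ contains a class that is not $\calf$-peripheral.

Moreover $\calc(\omega)$ is almost everywhere large. Indeed, on the set where it is not, the cyclic proper relative free factors that it meets form an $H$-field of nonempty finite sets. By Step~1 this set is null.

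The support of $\calc(\omega)$ is that of a finite subset. By Theorem~\ref{theo:mccool}(1), the same is true of $\Mc(\calc(\omega))$. These are therefore two $H$-fields with countably many values. They take constant values $\calf'$ and $M$ on some $(H,G)$-piece $E_1\subseteq E$, where $G$ is the subgroup of $K$ that preserves $\calf'$ and normalizes $M$.

The group $M$ is infinite. Otherwise, at almost every point of $E_1$, finitely many $R$-periodic classes would have a finite common stabilizer. Lemma~\ref{lemma:periodic}(2), applied to a point of the $K$-set $K$, would give an $(R,\{1\})$-piece. This would be an $R$-invariant set of finite positive measure, which is impossible because $R$ is infinite and has a fundamental domain in $\Omega$.

By \eqref{eq:top}, the normalizer of $M$ has a nonzero $\ell^2$-Betti number. So Lemma~\ref{lemma:mccool} shows that $\calc(\omega)$ is not filling for $\omega\in E_1$. Thus $\calf'$ is a free factor system. It is $H$-periodic on $E_1\subseteq\Omega_0$, hence non-sporadic. It has a nonabelian factor, because it supports a large set. This is already a contradiction when $N=3$, so we may assume that $N\ge4$.

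\paragraph{Step 4: Two free factor systems.}
Let $\cald$ be the set of nontrivial conjugacy classes that are peripheral for $\calf$ or for $\calf'$. It is large and $G$-invariant. It is also filling: otherwise its support would be a $G$-invariant free factor system strictly larger than $\calf$, contrary to the choice of $\calf$. Since $G$ normalizes $\Mc(\cald)$, Lemma~\ref{lemma:mccool} and \eqref{eq:top} show that $\Mc(\cald)$ is finite.

Replace $G$ by a torsion-free finite-index subgroup contained in $\Out(F_N,\calf')$. Let $G_1$ and $G_2$ be the kernels of $G\to Q_\calf$ and $G\to Q_{\calf'}$. Their intersection lies in $\Mc(\cald)$, so it is trivial. By Lemma~\ref{lemma:count}(1), both $G/G_1$ and $G/G_2$ have dimension at most $2N-6$. As $E_1$ is an $(H,G)$-piece, this contradicts Lemma~\ref{lemma:backwards}. \qed

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:coupling}]
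There are countably many splittings, so we may discard a null set and apply the preceding results at every remaining point $\omega$. For $S,S'\in\NS$, write $S\to S'$ if $S'$ is $\Lambda_S$-periodic at $\omega$. Write $S\leftarrow S'$ if $S$ is $\Gamma_{S'}$-periodic at $\omega$.

Suppose that $S\to S'$. By Theorem~\ref{theo:periodic}, with the roles of $\Lambda$ and $\Gamma$ exchanged, there is $S''$ with $S''\leftarrow S'$. Any such $S''$ has a finite $\Lambda_S$-orbit by Lemma~\ref{lemma:return}, so $S''=S$ by Lemma~\ref{lemma:unique}. This argument and its symmetric show that the two relations coincide, and that they form the graph of a bijection $\Psi_\omega$ of the vertex set of $\NS$. By \eqref{eq:equivariance},
\[
\Psi_{(\lambda,\gamma)\omega}=\gamma\circ\Psi_\omega\circ\lambda^{-1}.
\]

Let $S_1,S_2\in\NS$ be incompatible. By Proposition~\ref{prop:compatible}, a third vertex $S_3$ has a finite orbit under $\Lambda_{S_1}\cap\Lambda_{S_2}$. Put $S'_i=\Psi_\omega(S_i)$ and $G=\Gamma_{S'_1}\cap\Gamma_{S'_2}$. Both $S_1$ and $S_2$ are $G$-periodic at $\omega$, hence so is $S_3$ by Lemma~\ref{lemma:periodic}. So $\omega$ lies in a $(G,\Lambda_{S_3})$-piece and in a $(\Lambda_{S_3},\Gamma_{S'_3})$-piece. By Lemma~\ref{lemma:return}, $S'_3$ has a finite $G$-orbit. By Proposition~\ref{prop:compatible} again, $S'_1$ and $S'_2$ are incompatible.

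The same argument applies to $\Psi_\omega^{-1}$, so $\Psi_\omega$ is an automorphism of $\NS$. By Theorem~\ref{theo:pandit}, it is induced by a unique element $\Phi(\omega)\in\Out(F_N)$. The map $\Phi$ is measurable and has the required equivariance.
\end{proof}

The last step is the standard reduction to self couplings. Recall that a group is \emph{ICC} if all its nontrivial conjugacy classes are infinite.

\begin{theo}[{Furman \cite{Fur}; see \cite[Theorem~6.1]{Kid}, \cite[Theorem~2.6]{BFS}}]\label{theo:furman}
Let $\Gamma$ be a countable ICC group. Assume that every self coupling of $\Gamma$ has a measurable map to $\Gamma$ which is equivariant for the action of $\Gamma\times\Gamma$ by left and right multiplication. Then every countable group measure equivalent to $\Gamma$ has a homomorphism to $\Gamma$ with finite kernel and finite-index image.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
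By Theorems~\ref{theo:coupling} and~\ref{theo:furman}, it only remains to recall why $\Out(F_N)$ is ICC. An element $\gamma$ with a finite conjugacy class centralizes a finite-index subgroup. So for every $S\in\NS$, the splitting $\gamma S$ has a finite $\Stab(S)$-orbit, and $\gamma S=S$ by Lemma~\ref{lemma:unique}. By Theorem~\ref{theo:pandit}, $\gamma$ is trivial.
\end{proof}

\end{document}
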